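\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal G}
\newcommand{\Act}{\mathsf A}
\newcommand{\dist}{\mathcal D}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\CPre}{\mathsf{CPre}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\res}{\!\upharpoonright\!}
\let\emptyset\varnothing

\begin{document}
\title{\bf Stochastic Games with Synchronizing Objectives\\ and Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stochastic game on a finite graph describes a population of identical processes, each exposed to chance and to an adversary. Synchronizing objectives ask that almost the whole population be in a target set at the same time. Doyen solved these games for processes that do not communicate, and asked whether some form of communication can be added without losing decidability.

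We show that unrestricted exchange of information can be added. It makes the population strictly stronger and the games determined, and almost-sure synchronizing, once or infinitely often, is PSPACE-complete. A single mechanism always suffices: a countdown that the processes can veto by quorum sensing. The same method solves the discrete problem, with both an adversary and random transitions: it is PSPACE-complete to decide whether communicating populations of every finite size can be synchronized almost surely. In contrast, if the transitions themselves may depend on the state of a random peer, almost-sure synchronizing is undecidable even without an adversary.
\end{abstract}

\section{Introduction}

Synthesis for large populations asks for one program that, executed by every member, produces a prescribed collective behaviour. When each member is modeled by a stochastic game on a finite graph, the state of the population is a distribution over the states of the game. The basic collective task is \emph{synchronization}: almost all the mass should be in a target set in the same round, either once (eventually synchronizing) or infinitely often (weakly synchronizing).

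Doyen~\cite{Doy22} proved that both problems are PSPACE-complete, extending the solution for Markov decision processes (MDPs)~\cite{DMS19}. In his model a process knows only its own history, so the population cannot react to what the adversary has done to it as a whole. He identifies the lack of communication as the principal limitation of the model, and the existence of a decidable extension with communication as the main open question.

We answer this question. Communication can enter the model in two ways: it can inform the \emph{decisions} of the processes, or it can be wired into their \emph{transitions}. In the first case we put no restriction on it, so the communication protocol is part of what has to be synthesized. Our results are the following.

\begin{enumerate}
\item With communication, almost-sure eventually and weakly synchronizing are PSPACE-complete, and so are positive Boolean combinations of weakly synchronizing objectives. The winning regions can be strictly larger than without communication. The games are determined, unlike those of~\cite{Doy22}.
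\item Whenever any communication scheme wins, quorum sensing wins. Each process runs a deterministic finite-state program and emits one bit per round. All it learns about the others is whether the fraction that emitted~$1$ exceeds a threshold, which decreases over time.
\item It is PSPACE-complete to decide whether, for every $M$, a population of $M$ communicating processes can almost surely be gathered entirely in the target, once or infinitely often.
\item If a transition may read the state of one random peer, then almost-sure synchronizing is undecidable. This is the easy part, and it explains why we separate the two forms of communication.
\end{enumerate}

The lower bounds on the adversary's power in~\cite{Doy22} use his knowledge of all future decisions of the population. Communication removes this knowledge, and leaves a game of perfect information on a continuous state space. We characterize its winner by five inference rules on periodic subgames. The rules for the population yield a protocol, through a parity game played by a single process. The rules for the adversary yield an online strategy, which spends a reserve of probability mass to disrupt each attempt at synchronization and is refunded by those same attempts. A recursion of linear depth shows that the rules are complete.

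\smallskip\noindent{\em Applications and Related Works.}
Quorum sensing is a common way for cells to coordinate, which makes it a natural primitive for the applications to synthetic biology proposed in~\cite{Doy22}. For finite populations our protocols only need to know whether \emph{some} process emitted a signal, as in the beeping model~\cite{CK10}. Transitions that read a random peer are those of population protocols~\cite{AAD06}.

The closest work is~\cite{Doy22}. We borrow from it the superposition of strategies, the use of periodic subgames, and the substitution game, a variant of which appears in Step~3 of Lemma~\ref{lem:cover}. Our example is a variant of one given there. The recursion is in the spirit of Zielonka's algorithm~\cite{Zie98}.

Parameterized control of finite populations is EXPTIME-complete against an adversary~\cite{BDG19}, and also against random transitions~\cite{CFO21,GMT26}. In those works one action is applied to all processes, and the adversary and chance are treated separately. Our processes choose their own actions and face both. Observation of the current distribution is known in control theory as mean-field sharing~\cite{AM14}, and finite-horizon zero-sum games under this assumption are studied in~\cite{GAT23}. We know of no earlier decidability result for synchronizing games with such feedback.

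\section{Definitions}\label{sec:def}

We write $\dist(S)$ for the set of probability distributions on a finite set $S$, and $\Supp(d)$ for the support of $d$.

\smallskip\noindent{\em Stochastic games.}
A game $\G=\langle Q,\Act,\delta\rangle$ has finite sets of states and actions, and a transition function $\delta:Q\times\Act\times\Act\to\dist(Q)$. In a round starting in $q$, player~$1$ picks $a$, then player~$2$ sees $a$ and picks $b$, and the next state is drawn from $\delta(q,a,b)$. The game is \emph{deterministic} if all these distributions are Dirac. Let $n=|Q|$, let $\eta$ be the least positive transition probability, and let $\theta=\eta/|\Act|$.

A \emph{local strategy} $\sigma$ of player~$1$ maps each history $q_0\,a_0b_0\,q_1\dots q_i$ to a distribution on actions. A local strategy $\tau$ of player~$2$ also reads the current action of player~$1$. These are the strategies of~\cite{Doy22}. With an initial distribution $d_0$, they define the law $\mu_i$ of the history of length $i$ and the law $d_i$ of its last state. We view $\mu_i$ as a census of a continuous population of processes.

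\smallskip\noindent{\em Synchronizing objectives.}
Given $T\subseteq Q$, the sequence $d_0,d_1,\dots$ is \emph{almost-sure} always, eventually, weakly, or strongly synchronizing in $T$ if, respectively, the infimum, supremum, limit superior, or limit inferior of $d_i(T)$ is~$1$. The four \emph{sure} objectives require $d_i(T)=1$ for all, some, infinitely many, or all but finitely many $i$.

\smallskip\noindent{\em Communication.}
A \emph{communicating strategy} chooses the restriction of $\sigma$ to histories of length $i$ as a function of $\mu_i$. Thus each process knows its own past and the past of the whole population. Against a given $\tau$, a communicating strategy unfolds round by round into a local one. It is \emph{winning} if the objective holds against every $\tau$. The \emph{membership problem} asks whether there is a winning communicating strategy from a given $d_0$.

The \emph{selector} played in round $i$ is the map $\alpha_i:Q\to\dist(\Act)$ giving the law of the action of player~$1$ conditional on the current state (with a fixed default outside $\Supp(d_i)$). An \emph{online strategy} of player~$2$ answers $\alpha_0,\dots,\alpha_i$ with a map $\beta_i:Q\times\Act\to\dist(\Act)$, which he applies to every process. Then
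\begin{equation}\label{eq:flow}
d_{i+1}=\sum_{q,a,b}d_i(q)\,\alpha_i(q)(a)\,\beta_i(q,a)(b)\;\delta(q,a,b).
\end{equation}
It is \emph{winning} if the objective fails for every sequence of selectors. It then defeats every way in which the processes might coordinate their actions, including private messages and shared coins. The game is \emph{determined} if one of the players has a winning strategy in the above sense.

\smallskip\noindent{\em Superposition.}
Equation~\eqref{eq:flow} is linear in $d_i$. Hence player~$2$ may write $d_i$ as a sum of sub-distributions, called \emph{parts}, and choose a separate answer for each part. The sum of the results is obtained by playing in each state $q$ the average of the answers, weighted by the masses of the parts in $q$. He may split and merge parts in any round. A strategy is applied to a part by normalizing the part.

\smallskip\noindent{\em Finite populations.}
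The game $\G^M$ has state space $Q^M$ and perfect information. Player~$1$ picks an action for each of the $M$ processes, then player~$2$ does, and the successors are drawn independently.

\smallskip\noindent{\em Arenas and regions.}
An \emph{arena} $H$ is a subgame of $\G$ that varies periodically with the round $u\in\mathbb Z$. It gives a nonempty set $H_u\subseteq Q$, for each $q\in H_u$ a nonempty set of available actions $a$, and for each of those a nonempty set of available actions $b$, such that $\Supp(\delta(q,a,b))\subseteq H_{u+1}$. With quantifiers ranging over available actions, let
\begin{align*}
\Pre_1^u(s)&=\{q\in H_u\mid \exists a\,\forall b:\Supp(\delta(q,a,b))\subseteq s\},\\
\Pre_2^u(s)&=\{q\in H_u\mid \forall a\,\exists b:\Supp(\delta(q,a,b))\subseteq s\}.
\end{align*}
The game $\G$ is an arena of period~$1$, in which we write $\CPre$ for $\Pre_1$.

An \emph{$i$-region} of $H$ is a periodic sequence $R=(R_u)_{u\in\mathbb Z}$ of nonempty sets with $R_u=\Pre_i^u(R_{u+1})$. A periodic solution of these equations is either a region or empty in every round. The arena $H\res R$ has state sets $R_u$, and allows player~$i$ exactly those actions that keep the play surely in $R$. The other player retains all his actions. The whole of $H$ is a region of both kinds.

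Let $j=3-i$, let $p'$ be a common period of $H$ and $R$, and define
\[X^0_u=H_u\setminus R_u,\qquad X^{k+1}_u=\Pre_j^u(X^k_{u+1}).\]
If $s$ and $s'$ are disjoint, then so are $\Pre_1^u(s)$ and $\Pre_2^u(s')$. Hence $X^1\subseteq X^0$, and the sequence $X^k$ decreases. It is constant from $\ell=np'$ on. We call $R^\perp=X^\ell$ the \emph{opposite} of $R$.

\begin{lemma}\label{lem:regions}
Let $R$ be an $i$-region of an arena $H$ of period $p$, and let $j=3-i$.
\begin{enumerate}
\item[(a)] $R$ is determined by $R_0$, and $H$ and $R$ have a common period at most $2^np$.
\item[(b)] The $i$-regions $R'$ of $H\res R$ are the $i$-regions of $H$ contained in $R$, and $(H\res R)\res R'=H\res R'$.
\item[(c)] $R^\perp$ is empty or a $j$-region, and it contains all $j$-regions disjoint from $R$. From outside $R^\perp$, player~$i$ can ensure with probability at least $\eta^\ell$ that the play is in $R$ after $\ell$ rounds, without having met $R^\perp$.
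\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the pair $(R_u,\,u\bmod p)$ determines the pair for $u-1$, and there are at most $2^np$ pairs. For (b), if $s\subseteq R_{u+1}$ then $\Pre_i^u(s)$ is the same in $H$ and in $H\res R$. For (c), $R^\perp$ is the greatest fixed point of $\Pre_j$ below $X^0$. From outside $X^{k+1}_u$, player~$i$ can ensure that some successor lies outside $X^k_{u+1}$, and he does so for $k=\ell-1,\dots,0$.
\end{proof}

\smallskip\noindent{\em Overview of the results.}
Section~\ref{sec:sure} treats the sure objectives, for which communication is useless. Section~\ref{sec:as} solves the almost-sure objectives (Theorems~\ref{thm:weak} and~\ref{thm:other}). Section~\ref{sec:finite} treats finite populations (Theorem~\ref{thm:finite}), and Section~\ref{sec:undec} gives the undecidability result.

\section{Sure Synchronizing}\label{sec:sure}

Suppose that a communicating strategy wins a sure objective, and let $\sigma$ be its unfolding against the strategy of player~$2$ that picks actions uniformly at random. Against any other $\tau$, the local strategy $\sigma$ produces supports that are no larger, so it is winning too. Conversely, if no local strategy wins, then the uniform strategy defeats them all. With the complexity bounds for local strategies~\cite[Theorem~1]{Doy22}, we get the following.

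\begin{theorem}\label{thm:sure}
For the four sure objectives, the games are determined and communication does not change the winning distributions. Membership is in polynomial time for always and strongly synchronizing, and PSPACE-complete for eventually and weakly synchronizing.
\end{theorem}

\section{Almost-Sure Synchronizing}\label{sec:as}

We begin with an example. Take a deterministic cycle $q_1\to q_2\to q_3\to q_4\to q_1$, where player~$2$ may also stay in $q_1$ and player~$1$ may also stay in $q_3$. All the mass starts in $q_1$, and the target is $T=\{q_1,q_2,q_4\}$.

\smallskip\noindent{\em Why local strategies lose.}
Fix a local strategy $\sigma$. Player~$2$ uses a fixed action outside $q_1$, and sends mass $\frac14$ to $q_2$ in round~$0$. The mass $x_i$ that $\sigma$ releases from $q_3$ in round $i\geq2$ depends only on the choices made in $q_1$ up to round $i-2$. So player~$2$ can send exactly $x_i$ to $q_2$ in round $i-1$. This keeps $d_i(q_3)=\frac14$ for all $i\geq 2$. He never runs short in $q_1$, since each other state holds mass at most $\frac14$.

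\smallskip\noindent{\em Why communication wins.}
While the processes wait in $q_3$, the total inflow to $q_3$ is at most~$1$, so $d_i(q_2)$ tends to~$0$. When they observe that $d_i(q_2)\leq\varepsilon$ they all leave $q_3$, and then $d_{i+1}(T)\geq1-\varepsilon$. Repeating this with $\varepsilon\to0$ is weakly synchronizing. In effect, the processes in $q_2$ veto the attempt for as long as they form a quorum.

\subsection{Inference rules}

A \emph{goal} is a triple $(H,t,Z)$ of an arena, a round and a set $Z\subseteq Q$. Given a period $p$ of $H$, the \emph{deadlines} are the rounds congruent to $t$ modulo $p$. The judgement $\Win_1(H,t,Z)$ will mean that, for some $p$ and from everywhere in $H$, player~$1$ can synchronize in $Z$ along the deadlines. The judgement $\Win_2(H,t,Z)$ will mean that player~$2$ can prevent this from everywhere.

Formally, they are the least predicates closed under the following rules. Here $Z^-=\Pre_1^{t-1}(Z)$ is computed in $H$, and a premise about $H\res R^\perp$ is dropped if $R^\perp$ is empty.
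\begin{itemize}
\item[(B1)] If $H_t\subseteq Z$, then $\Win_1(H,t,Z)$.
\item[(B2)] If $H_t\cap Z=\emptyset$, then $\Win_2(H,t,Z)$.
\item[(S)] If $\Win_1(H,t-1,Z^-)$, then $\Win_1(H,t,Z)$.
\item[(U1)] If $R$ is a $1$-region with $\Win_1(H\res R,t,Z)$ and $\Win_1(H\res R^\perp,t,Z)$, then $\Win_1(H,t,Z)$.
\item[(U2)] If $R$ is a $2$-region with $\Win_2(H\res R,t-1,Z^-)$ and $\Win_2(H\res R^\perp,t,Z)$, then $\Win_2(H,t,Z)$.
\end{itemize}
The key rule is (U2): its first premise only asks player~$2$ to be in a position to \emph{threaten} one round before the deadline. An \emph{$i$-dominion} for $(H,t,Z)$ is an $i$-region $D$ with $\Win_i(H\res D,t,Z)$.

Call an arena \emph{succinct} if it comes with a period written in binary, and its states and actions in round $u$ are computable in polynomial space from $u$ in binary.

\begin{lemma}\label{lem:dichotomy}
For every goal and $i\in\{1,2\}$, there is an $i$-dominion or $\Win_{3-i}(H,t,Z)$ holds. For succinct arenas, a valid alternative, with the set $D_0$ of the dominion $D$ in the first case, is computable in polynomial space.
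\end{lemma}

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{$\mathit{Solve}(H,t,Z)$, for $H$ of period $p$.}\label{alg:solve}
\lIf{$H$ is empty}{\KwRet $(\emptyset,\emptyset)$}
$k\gets 2^np$\;
$D^1\gets$ the $1$-region equal to $Z_k$ in round $t-k$, or $\emptyset$ if $Z_k=\emptyset$\;
\While{true}{
 $D^2\gets H$ if $D^1=\emptyset$, else the second component of $\mathit{Solve}(H\res (D^1)^\perp,\,t-k,\,Z_k)$\;
 \lIf{$k=0$}{\KwRet $(D^1,D^2)$}
 $k\gets k-1$\;
 $D^1\gets H$ if $D^2=\emptyset$, else the first component of $\mathit{Solve}(H\res (D^2)^\perp,\,t-k,\,Z_k)$\;
}
\end{algorithm}

\begin{proof}
Let $Z_0=Z$ and $Z_{k+1}=\Pre_1^{t-k-1}(Z_k)$. Say that $D^i$ is \emph{correct for $k$} if it is an $i$-dominion for $(H,t-k,Z_k)$, or if it is empty and $\Win_{3-i}(H,t-k,Z_k)$ holds. We show by induction on $|H_0|$ that every value assigned to $D^1$ or $D^2$ by Algorithm~\ref{alg:solve} is correct for the current $k$. The recursive calls have smaller $|H_0|$, since a region is nonempty and disjoint from its opposite.

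For $k=2^np$, the sequence of pairs $(Z_k,\,(t-k)\bmod p)$ has entered its cycle. So $Z_k$ is empty or extends to a $1$-region, and the first value of $D^1$ is correct by (B2) or (B1).

Let $D^1$ be correct for $k$. If it is empty, then $H$ is a $2$-dominion. Otherwise consider the recursive call. If it returns a $2$-dominion, this is a $2$-dominion in $H$ by Lemma~\ref{lem:regions}(b). If it returns $\emptyset$, then (U1) gives $\Win_1(H,t-k,Z_k)$. So $D^2$ is correct for $k$.

Let $D^2$ be correct for $k+1$. If it is empty, then $H$ is a $1$-dominion for $k$ by (S). Otherwise the recursive call returns a $1$-dominion, which is one in $H$, or it returns $\emptyset$ and (U2) gives $\Win_2(H,t-k,Z_k)$. So $D^1$ is correct for $k$.

There are at most $n$ nested calls on nonempty arenas, and each multiplies the period by at most $2^n$. Hence all periods and counters have polynomially many bits. A call stores its counters and, for each region, its period and its set in round~$0$. The sets $Z_k$, the other sets of a region, and the sets of its opposite are recomputed on demand. This is done by iterating a predecessor operator of the enclosing arena, keeping one set and one counter. Each level of nesting therefore adds only polynomial space.
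\end{proof}

\subsection{Protocols for player 1}

The \emph{countdown game} for a goal $(H,t,Z)$ and a period $p$ of $H$ is played with a single process. The \emph{level} of round $u$ is $(t-u)\bmod p$, the time left until the next deadline. Each round is \emph{live} or \emph{idle}. The play starts in any round $u$ and any state of $H_u$, and this first round is idle. A round has three steps.
\begin{enumerate}
\item If the round is live, player~$1$ may \emph{veto}. He must veto if the level is~$0$ and the state is not in $Z$.
\item Player~$2$ declares the next round live or idle. He may declare it live only if the current round has level~$0$, or is live and was not vetoed.
\item The players move in $H$.
\end{enumerate}
Player~$1$ wins if there are finitely many live rounds, or if there are finitely many vetoes at the least level that is live infinitely often. The power of player~$2$ to stop a countdown stands for the vetoes of the other processes. A \emph{protocol} is a deterministic finite-memory strategy that wins with probability~$1$ from every starting point against every strategy of player~$2$.

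\begin{lemma}\label{lem:protocol}
If $\Win_1(H,t,Z)$ holds, then there is a protocol for some period $p$, and for all its multiples.
\end{lemma}

\begin{proof}
A protocol for $p$ gives one for any multiple of $p$: present to it as live only the live rounds of level less than $p$, and never veto at the other levels. The declarations it sees are legal, because a round of level $p-1$ follows a round whose level is $0$ modulo $p$.

We proceed by induction on the rules. Protocols will be restarted during a play. Each run of a protocol has probability~$0$ of lasting forever and losing, and the winning condition ignores finite prefixes. For (B1), never veto.

For (S), let $\pi$ be a protocol for $(H,t-1,Z^-)$ with period $p$, and use period $2p$. Follow $\pi$, presenting to it as live the live rounds of levels $p,\dots,1$, which for $\pi$ have levels $p-1,\dots,0$. Do not veto at other levels. When player~$2$ declares a round of level~$0$ live, the current round has level~$1$, is live, and was not vetoed by $\pi$. So the current state is in $Z^-$. Play an action that leads surely to $Z$, and restart $\pi$ in the next round. There is never a veto at level~$0$, so player~$1$ wins if that level is live infinitely often. Otherwise the last run of $\pi$ lasts forever, and he wins whenever $\pi$ does.

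For (U1), take protocols $\pi$ in $H\res R$ and $\pi'$ in $H\res R^\perp$ with a common period that is also a period of $H$. Repeat the following.
\begin{itemize}
\item If the state is in $R$, veto if the round is live, and run $\pi$ forever.
\item If it is in $R^\perp$, veto if the round is live, and run $\pi'$ until player~$2$ uses an action unavailable in $H\res R^\perp$.
\item Otherwise, play the strategy of Lemma~\ref{lem:regions}(c) for $\ell$ rounds, vetoing all live rounds.
\end{itemize}
The initial vetoes allow $\pi$ and $\pi'$ to regard their first round as idle. An action that interrupts $\pi'$ leaves $R^\perp$ with probability at least $\eta$. So every interruption, and every use of the third case, leads to the first case within $\ell+1$ rounds with probability at least $\eta^{\ell+1}$. Almost surely there are finitely many such events, and some run of $\pi$ or $\pi'$ lasts forever.
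\end{proof}

A protocol defines the following \emph{quorum strategy}. All processes run the protocol, with one public sequence of live and idle rounds. There is a counter $r_j\in\mathbb N$ for each level $j$. A live round of level $j$ \emph{passes} if the mass of the vetoing processes is at most $2^{-r_j}$, and then $r_j$ is incremented. The next round is live exactly if the current round passes or has level~$0$.

A process that vetoes a round that passes is \emph{overruled}. It then vetoes the remaining live rounds of that countdown, but presents them as idle to its protocol. The votes are functions of the local history and the earlier public bits, so this is a communicating strategy.

\begin{lemma}\label{lem:quorum}
Under the quorum strategy, from any round and distribution in $H$, with any initial counters, and against any strategy of player~$2$ in $H$, infinitely many rounds of level~$0$ pass. Along these rounds, $d_i(Z)$ tends to~$1$.
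\end{lemma}

\begin{proof}
Once the strategy of player~$2$ is fixed, the public sequence is fixed too. Each protocol sees a legal play of the countdown game, and wins it almost surely. The expected number of times that a process is overruled is at most $p\sum_{r\geq0}2^{-r}$. So almost surely, from some round on, its protocol sees the public sequence and its votes are those of its protocol.

Level $p-1$ is publicly live infinitely often. Let $j$ be the least level with this property. Almost surely a process vetoes finitely often at level $j$. By dominated convergence, the vetoing mass in the live rounds of level $j$ tends to~$0$. So $r_j$ cannot be eventually constant, and level $j$ passes infinitely often. If $j>0$, then level $j-1$ is live infinitely often, which contradicts the choice of $j$. Hence $j=0$. In a live round of level~$0$ all processes outside $Z$ veto, so $d_i(Z)\geq1-2^{-r_0}$ when it passes.
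\end{proof}

\subsection{Online strategies for player 2}

Player~$2$ \emph{covers} $(H,t,Z)$ if there are a period $p$ of $H$, a number $0<c\leq1$ and $N\in\mathbb N$ with the following property. From every round and distribution in $H$, he has an online strategy in $H$ such that, against all selectors using available actions, $d_i(Q\setminus Z)\geq c$ at all but at most $N$ deadlines. The property persists if $p$ is replaced by a multiple.

\begin{lemma}\label{lem:cover}
If $\Win_2(H,t,Z)$ holds, then player~$2$ covers $(H,t,Z)$.
\end{lemma}

\begin{proof}
We use induction on the rules, and (B2) is immediate. For (U2), let $W=R^\perp$. Take constants $p,c,N$ that work for both premises, with $p$ a period of $H$ and $R$. Let
\[\ell=np,\qquad m=N+\ell+2,\qquad \gamma=\frac c2\,\theta^{\ell+1},\qquad \kappa=\frac{\gamma}{2m(N+1)}.\]

\smallskip\noindent{\em Step 1: misses bring mass into $R$.}
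Start in any round $u$ with any distribution on $H_u$. A \emph{miss} is a deadline $i>u$ with $d_i(Q\setminus Z)<c/2$. We construct a strategy under which $d_i(R_i)\geq\gamma$ at the $m$-th miss.

A process is \emph{loyal} if it started in $W$ and player~$1$ has used only actions of $H\res W$ for it. Otherwise it is \emph{stray}. On the stray part, player~$2$ picks available actions uniformly at random outside $R$, and keeps in $R$ all mass that is in $R$. An action of player~$1$ unavailable in $H\res W$ then leaves $W$ with probability at least $\theta$. By the proof of Lemma~\ref{lem:regions}(c), a process that becomes stray is in $R$ within $\ell+1$ rounds with probability at least $\theta^{\ell+1}$, whatever the selectors.

If $W$ is empty, all processes are stray from the start. Otherwise let $f_i$ be the loyal part. Player~$2$ simulates the covering strategy of $H\res W$ from a distribution $e_u\geq f_u$ on $W_u$. He feeds it the actual selectors, with the probability of the unavailable actions moved to an available one. He applies its answers to the processes that remain loyal. By~\eqref{eq:flow}, the simulated distributions satisfy $e_i\geq f_i$ for all $i$. The mass of $e_i-f_i$ is the stray mass. As long as it is at most $c/2$, we have $d_i(Q\setminus Z)\geq e_i(Q\setminus Z)-c/2$, so there are at most $N$ misses.

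The $m$-th miss therefore comes at least $\ell+1$ rounds after the stray mass has exceeded $c/2$. By then the mass in $R$ is at least $\gamma$.

\smallskip\noindent{\em Step 2: mass in $R$ makes up for the misses.}
A \emph{team} is a part of mass $\kappa$ inside $R$ on which, since its creation, player~$2$ runs the strategy covering $(H\res R,t-1,Z^-)$. This is possible because $H\res R$ does not restrict player~$1$. A \emph{bench} is a list of $N+1$ teams ordered by age, with ties broken arbitrarily. Player~$2$ maintains $m$ benches, of total mass $\gamma/2$. The remaining part, the \emph{front}, has mass at least $\frac12$.

The play is divided into epochs. In each epoch the front follows the strategy of Step~1 afresh, and the epoch ends at the $m$-th miss of the front, if there is one. In the first epoch there are no teams and the front is the whole population.

In later epochs, the $j$-th miss is handled by bench $j$. Suppose it is to occur at deadline $i$. Player~$2$ knows this in round $i-1$, since he has seen the selector and can compute the next value of the front by~\eqref{eq:flow}. He then \emph{calls} the bench, asking its teams in order from the youngest to the oldest. A team \emph{refuses} if less than a fraction $c$ of it lies outside $Z^-$. If all teams refuse, the call \emph{fails}.

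Otherwise, player~$2$ picks available actions uniformly at random on the first team that does not refuse. Outside $Z^-$, every available action of player~$1$ has an answer that can leave $Z$. Hence $d_i(Q\setminus Z)\geq\kappa c\theta$. This team is now \emph{spent}, and is played arbitrarily until the epoch ends.

At the end of an epoch, the front has mass at least $\gamma/2$ in $R$ by Step~1. This is enough to cut from the front a new team for every vacant place on the benches. The spent teams are merged into the front.

\smallskip\noindent{\em Step 3: each bench fails at most $N$ times.}
A bench is full whenever it is called, and each team refuses at most $N$ times in its life. We claim that after $f$ failed calls to a bench, the team with exactly $s$ younger teams on that bench has refused at least $\min(s,f)$ times. This is trivial for $f=0$. A failed call adds a refusal to every team, which preserves the claim. After a successful call and the replacement of the spent team, the new team has $s=0$. The teams younger than the spent one have gained one refusal and one younger team, and the older ones have gained neither. So the claim is preserved again. Once $f=N$, the oldest team has refused $N$ times, and no further call fails.

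\smallskip
Apart from the initial round, the $m$ misses of the first epoch, and at most $mN$ failed calls, every deadline satisfies $d_i(Q\setminus Z)\geq\min(c/4,\kappa c\theta)$.
\end{proof}

It follows that $\Win_1(H,t,Z)$ excludes the existence of a $2$-dominion $D$. Otherwise, start inside $D$ and play the strategies of Lemmas~\ref{lem:quorum} and~\ref{lem:cover} against each other, with a common period. Hence Algorithm~\ref{alg:solve} decides $\Win_1$.

\subsection{Weakly synchronizing objectives}

Let $T_1,\dots,T_k\subseteq Q$, and let $\Phi$ be a positive Boolean combination of the objectives ``almost-sure weakly synchronizing in $T_j$''. For a $1$-region $W$ of $\G$, let
\[I(W)=\{j\mid \Win_1(\G\res W,t,T_j)\text{ for some }t\}.\]
We say that $I(W)$ satisfies $\Phi$ if $\Phi$ is true when exactly the objectives with index in $I(W)$ hold.

\begin{lemma}\label{lem:criterion}
If some $1$-region $W$ of $\G$ has $\Supp(d_0)\subseteq W_0$ and $I(W)$ satisfies $\Phi$, then player~$1$ has a winning communicating strategy for $\Phi$. Otherwise player~$2$ has a winning online strategy.
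\end{lemma}

\begin{proof}
In the first case player~$1$ plays in $\G\res W$, which does not restrict player~$2$. He goes cyclically through the indices $j\in I(W)$, running the quorum strategy for $T_j$ until a round of level~$0$ passes. The counters are never reset. By Lemma~\ref{lem:quorum} each run ends, and all objectives with $j\in I(W)$ hold.

For the second case, recall that $\G$ has at most $2^n$ $1$-regions. For each of them, say $W$, each $j\notin I(W)$ and each $t$, Lemma~\ref{lem:dichotomy} gives a $2$-dominion $D$ for $(\G\res W,t,T_j)$, and Lemma~\ref{lem:cover} gives a covering strategy in $D$. Choose these for the values of $t$ in one period of $W$, and translate them by multiples of that period. This yields, for each $W$ and $j$, \emph{finitely many} dominions with covering strategies, such that every round is a deadline of one of them.

Player~$2$ picks actions uniformly at random on a \emph{main part}, which is initially the whole population. For each of the chosen dominions $D$, the first time that the main part has positive mass in $D$, he detaches half of that mass. He runs the covering strategy on it for as long as player~$1$ uses only actions of the corresponding arena $\G\res W$ on its support. Detaching does not change the support of the main part, and this support contains the supports of all other parts.

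Fix a sequence of selectors. Among the $1$-regions that the main part never leaves, which include the whole of $\G$, take a minimal one $W$. Then $\Supp(d_0)\subseteq W_0$. As player~$2$ is uniform on the main part, player~$1$ uses only actions of $\G\res W$ on its support.

Let $j\notin I(W)$, and let $D$ be one of the dominions chosen for $W$ and $j$. Its opposite in $\G\res W$ is empty or a smaller $1$-region of $\G$. So in some round the main part has positive mass outside $D^\perp$, and by Lemma~\ref{lem:regions}(c) it later has positive mass in $D$. Hence the covering strategy for $D$ is started on a part of positive mass and runs forever. Since this holds for all these $D$, we get $\limsup_i d_i(T_j)<1$. Only objectives with index in $I(W)$ can hold, and so $\Phi$ fails.
\end{proof}

The next lemma gives all our lower bounds. It adapts the hardness proofs for alternating automata over one letter~\cite{Hol95,JS07}.

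\begin{lemma}\label{lem:hard}
For a deterministic game with initial state $q_0$ and target $T$, it is PSPACE-hard to distinguish the following cases.
\begin{enumerate}
\item[(i)] A local strategy puts all processes in $T$ in infinitely many rounds.
\item[(ii)] For some $k$, given $k$ processes or $k$ equal parts, player~$2$ can keep one of them outside $T$ in every round.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a deterministic linear-space machine that always halts. Encode its configurations as cyclic words of length $L$ over an alphabet $\Gamma$, updated by a local rule $f:\Gamma^3\to\Gamma$. Arrange that halting configurations are fixed, and that the machine accepts exactly if a symbol $\top$ appears in cell~$0$. Now leave $f$ undefined on the triples that contain the rejecting state.

The game has states $\mathbb Z_L\times\Gamma$, with $q_0=(0,\top)$. In $(x,s)$, player~$1$ either moves to $q_0$ or picks a triple with $f(s_{-1},s_0,s_1)=s$. In the latter case player~$2$ picks $e\in\{-1,0,1\}$ and the play moves to $(x+e,s_e)$. Let $T$ be the initial configuration, viewed as a set of states. Then $\CPre^k(T)$ is the $k$-th configuration until the machine halts.

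If it accepts, then $\CPre^k(T)=Q$ for some $k\geq 1$, and player~$1$ can be in $T$ every $k$ rounds. If it rejects, then some cell loses its symbol and the gap spreads. So $\CPre^k(T)=\emptyset$ for some $k$, and no set $\CPre^j(T)$ contains $q_0$. Player~$2$ can then keep the $j$-th process or part outside $T$ in rounds $j,j+k,j+2k,\dots$, for $0\leq j<k$.
\end{proof}

The condition of Lemma~\ref{lem:criterion} can be checked in polynomial space. Enumerate the nonempty sets $W_0$ that lie on a cycle of $\CPre$, and run Algorithm~\ref{alg:solve} for each $j$ and each $t$ in one period. We have proved our main result.

\begin{theorem}\label{thm:weak}
Stochastic games with communication are determined for almost-sure weakly synchronizing objectives and their positive Boolean combinations. The membership problem is PSPACE-complete, and quorum strategies are sufficient for player~$1$. Local strategies are not sufficient, even in deterministic games.
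\end{theorem}

\subsection{Other synchronizing objectives}

\begin{theorem}\label{thm:other}
Stochastic games with communication are determined for almost-sure eventually, always and strongly synchronizing. Membership is PSPACE-complete for eventually synchronizing. For always and strongly synchronizing, communication does not change the winning distributions, and membership is in polynomial time.
\end{theorem}

\begin{proof}
Player~$1$ wins eventually synchronizing if he wins weakly synchronizing, or if $\Supp(d_0)\subseteq\CPre^k(T)$ for some $k$. Suppose that neither holds. The strategy of Lemma~\ref{lem:criterion} ensures $\limsup_i d_i(T)<1$, and its uniform main part ensures $d_i(T)<1$ for each $i$. So $\sup_i d_i(T)<1$. Both conditions are in PSPACE, and hardness is Lemma~\ref{lem:hard}.

Almost-sure always synchronizing is the same objective as sure always synchronizing. For strongly synchronizing, Doyen shows that either a local strategy wins, or one memoryless strategy of player~$2$ defeats all local strategies, and that this is decidable in polynomial time~\cite[proof of Lemma~13, and Theorem~4]{Doy22}. A memoryless strategy is online, and against it a communicating strategy unfolds into a local one.
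\end{proof}

\section{Finite Populations}\label{sec:finite}

We now ask whether, for every $M$, player~$1$ can visit $T^M$ with probability~$1$ in $\G^M$ from $(q_0,\dots,q_0)$, either infinitely often or at least once. This differs from the continuous problem because a finite population can wait for luck: if every process tosses a coin in each round, then eventually all coins show heads. As with the lucky paths of~\cite{GMT26}, chance acts against player~$1$ for safety and in his favour for progress.

\begin{lemma}\label{lem:tokens}
Let $H$ be an arena of a deterministic game, with $\Win_2(H,t,Z)$. There are a period $p$ and numbers $K,N$ such that, from any placement of $K$ processes in $H$ in any round, player~$2$ can ensure that they are all in $Z$ at no more than $N$ deadlines.
\end{lemma}

\begin{proof}
For (B2) take $K=1$. For (U2), take $p,K,N$ that work for both premises, and define $W,\ell,m$ as in Lemma~\ref{lem:cover}. A team now consists of $K$ processes in $R$, so the $m$ benches hold $r=m(N+1)K$ processes. The front consists of $r$ \emph{squads} of $K$ processes. There are $r$ further processes, which initially count as spent. A miss is a deadline at which the whole front is in $Z$.

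In an epoch, each squad follows the strategy for $H\res W$ until one of its processes is stray. As the game is deterministic, player~$2$ can then bring that process into $R$ within $\ell+1$ rounds and keep it there. So at the $m$-th miss every squad has a process in $R$. These $r$ processes suffice to refill the benches, and the spent processes take their places in the front.

A team refuses if all its processes are in $Z^-$. If it does not refuse, player~$2$ can send one of them outside $Z$. By determinism he again foresees each miss in the preceding round, after the move of player~$1$. The calls are as in Step~2 of Lemma~\ref{lem:cover}, and Step~3 is unchanged.
\end{proof}

For a $1$-region $W$ of $\G$, let $\widehat W$ be the deterministic arena in which player~$1$ resolves chance. In round $2u$ its states are $W_u$, the players choose actions $a,b$ of $\G\res W$, and the play moves from $q$ to a new state $(q,a,b)$. In round $2u+1$, player~$1$ picks any state in $\Supp(\delta(q,a,b))$. If $D$ is a $2$-region of $\widehat W$, then $(D_{2u})_u$ is a $2$-region of $\G\res W$, by the definition of $\Pre_2$.

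Define $W^0,W^1,\dots$ as follows, starting with $W^0_u=Q$. Stop if $W^i$ is empty or $\Win_1(\widehat{W^i},0,T)$ holds. Otherwise take a $2$-dominion $D$ for $(\widehat{W^i},0,T)$, let $E^i_u=D_{2u}$, and let $W^{i+1}$ be the opposite of $E^i$ in $\G\res W^i$. The construction stops at some $W=W^m$ with $m\leq n$, and it takes polynomial space by Lemmas~\ref{lem:regions} and~\ref{lem:dichotomy}.

A \emph{lucky strategy} of player~$2$ in $\G^M$ is a deterministic strategy that may also dictate the random outcomes in a bounded number $B$ of rounds. Whatever it ensures surely, an ordinary strategy ensures with probability at least $\eta^{MB}$, by playing the same actions.

\begin{lemma}\label{lem:finite}
If $q_0\in W_u$ for some $u$, then for every $M$ player~$1$ can almost surely visit $T^M$ infinitely often. Otherwise, for some $M$, player~$2$ has a lucky strategy under which $T^M$ is visited a bounded number of times and $(W_0)^M$ is never visited.
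\end{lemma}

\begin{proof}
In the first case, number the rounds from $u$. Let $M$ processes run a protocol for $(\widehat W,0,T)$, where a live round passes exactly if nobody vetoes. In a deterministic arena a protocol wins every play consistent with it. So the least level that is live infinitely often is vetoed only finitely often, and it must be level~$0$. Thus $T^M$ is visited infinitely often in every play. The system is finite-state, so there is a bound $h$ on the time to the next visit from any of its reachable states.

In $\G^M$, run this system and restart it whenever chance disagrees with a choice made by a protocol. The processes stay in $W$. At any time, $T^M$ is visited within $h$ rounds with probability at least $\eta^{Mh}$. So it is almost surely visited infinitely often.

In the second case, Lemma~\ref{lem:tokens} gives $K$, $N$ and a common period $P$ of all $W^i$ and $E^i$ with the following property. As long as player~$1$ uses actions of $\G\res W^i$, player~$2$ can keep $K$ processes in $E^i$ so that they are all in $T$ in at most $N$ rounds divisible by $P$. This holds for all random outcomes, since in $\widehat{W^i}$ they are chosen by player~$1$.

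Take $P$ groups of $mK$ processes, where group $g\in\{0,\dots,P-1\}$ numbers the rounds from $g$. The \emph{rank} of a process in state $q$, in the round that it numbers $u$, is the largest $i$ with $q\in W^i_u$. Initially all ranks are less than $m$. Consider a process of rank $i<m$. Since $q\notin\CPre(W^{i+1}_{u+1})$, every action of player~$1$ has an answer and an outcome of rank at most $i$. If the action is unavailable in $\G\res W^i$, which we call a \emph{deviation}, there are an answer and an outcome of rank less than $i$.

Player~$2$ plays in phases. For the first $\ell=nP$ rounds of a phase he dictates the outcomes, and brings each process of rank $i$ into $E^i$ without changing its rank (Lemma~\ref{lem:regions}(c)). He then keeps it in $E^i$, which needs no luck. In each group he picks $K$ processes of equal rank and applies the above strategy to them. At any deviation, he dictates the outcomes so that one rank decreases and none increases, and starts a new phase.

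The number of phases is bounded, since the sum of the ranks decreases. Every round has a number divisible by $P$ for one of the groups. So each phase has at most $\ell+1$ dictated rounds and at most $\ell+PN$ visits to $T^M$. Finally, all ranks stay below $m$, so in every round the processes of that group are outside $W_0$.
\end{proof}

\begin{theorem}\label{thm:finite}
Given a stochastic game, a state $q_0$ and a target $T$, it is PSPACE-complete to decide whether for every $M$ player~$1$ can almost surely visit $T^M$ infinitely often in $\G^M$. The same holds for visiting $T^M$ at least once.
\end{theorem}

\begin{proof}
Hardness is Lemma~\ref{lem:hard}, and the first upper bound is Lemma~\ref{lem:finite}. For the second, let $C_k=\CPre^k(T)$. We claim that the answer is positive exactly if, for some $k\leq2^n$, either $q_0\in C_k$ or the first problem has a positive answer for the target $C_k$. This condition is in PSPACE. It is sufficient, because $T^M$ can be reached surely from $(C_k)^M$.

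Suppose that it fails. We show by downward induction on $k$ that, with enough processes, player~$2$ has a lucky strategy under which they are never all in $C_k$. The case $k=0$ proves the claim.

For $k=2^n$, the set $C_k$ lies on a cycle of $\CPre$. If it is empty there is nothing to prove, so let $C_k=R_0$ for a $1$-region $R$. Consider the sequence $W^i$ for the target $C_k$. If $R\subseteq W^i$ with $i<m$, then $R$ is disjoint from $E^i$: from a common state, player~$1$ could keep all processes in $R$, contrary to Lemma~\ref{lem:tokens}. Hence $R\subseteq W^{i+1}$ by Lemma~\ref{lem:regions}(b,c). It follows that $C_k\subseteq W_0$, and Lemma~\ref{lem:finite} gives the strategy.

For smaller $k$, take a population on which the strategy of Lemma~\ref{lem:finite} allows at most $B$ rounds with all processes in $C_k$. Add $B$ reserve populations, each running the strategy already obtained for $C_{k+1}$. Round~$0$ is safe since $q_0\notin C_k$. In each round, after the move of player~$1$, player~$2$ checks whether the first population can, under its strategy, be entirely in $C_k$ in the next round. If so, he dictates such an outcome for it, so that this situation arises at most $B$ times. In the same round he gives up one reserve population. One of its processes is outside $\CPre(C_k)$, and he chooses an action and an outcome that take it outside $C_k$.
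\end{proof}

The program that a process runs in the first case of Lemma~\ref{lem:finite} is finite-state and independent of $M$. The processes share only three disjunctions of bits per round, two for the vetoes and one for the restart.

\section{Communication in the Transitions}\label{sec:undec}

An \emph{interacting population} has no player~$2$. A process in state $q$ that plays $a$ moves according to $\delta(q,a,q')$, where $q'$ is the state of a peer drawn independently from the current distribution. The processes can now be forced to agree on their actions, and so to simulate a probabilistic automaton. We use the undecidability of the value~$1$ problem~\cite{GO10}, which asks whether a probabilistic automaton with rational transitions accepts finite words with probability arbitrarily close to~$1$. The restart letter below is a standard device (see~\cite{BGB12}).

\begin{theorem}
Almost-sure eventually, weakly and strongly synchronizing are undecidable for interacting populations.
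\end{theorem}

\begin{proof}
Given a probabilistic automaton, add two copies $\mathsf{acc}$ and $\mathsf{rej}$ of its initial state. Add a letter $\sharp$ that leads from the accepting states to $\mathsf{acc}$ and from all others to $\mathsf{rej}$. In an even round, a process in state $s$ chooses a letter $x$ and moves to $(s,x)$. In the next round, it moves to a sink if its peer holds a different letter, and otherwise takes the transition of the automaton from $s$ on $x$.

If two letters ever have positive mass in the same round, then a positive mass stays in the sink from then on, and the mass in any target avoiding the sink is from then on bounded away from~$1$. Until that happens, the population reads a single word $w_1\sharp w_2\sharp\cdots$. The mass in $\mathsf{acc}$ is the acceptance probability of $w_k$ just after the $k$-th $\sharp$, and is $0$ in all other rounds. So the target $\{\mathsf{acc}\}$ can be almost-sure eventually synchronized, or weakly synchronized, exactly if the automaton has value~$1$.

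For strongly synchronizing, give each process a flag that is raised for good with probability $\frac12$ at each $\sharp$. The target consists of the flagged states other than the sink, $\mathsf{rej}$ and the pairs $(\mathsf{rej},x)$. Its mass tends to~$1$ exactly if the processes always agree, $\sharp$ is read infinitely often, and the acceptance probabilities of the words $w_k$ tend to~$1$.
\end{proof}

\section{Conclusion}

Communication that informs the decisions of the processes can be added to synchronizing games at no cost in complexity, for continuous and for finite populations. It restores determinacy, and all of its power is already present in a countdown with vetoes. Communication that is wired into the transitions leads to undecidability.

Our protocols assume that the quorum is sensed exactly and within the same round. We do not know the status of the problem when information arrives with a fixed delay, or when each process samples only a bounded number of peers per round. Combinations of weakly with strongly synchronizing objectives also remain open.

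\end{document}
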